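# CMC-1 trinoids in hypergeometric functions: a short derivation from the Hopf differential

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Surfaces of constant mean curvature one (CMC-1) in hyperbolic space are projections of holomorphic null curves in $SL(2,\mathbb C)$, as Bryant showed [2]. To construct one with prescribed topology, one has to solve a linear system and make its monodromy unitary. For trinoids, which are spheres with three catenoidal ends, the irreducible case was classified by Umehara and Yamada [8] by means of spherical metrics with conical singularities.

Bobenko, Pavlyukevich and Springborn [1] made this classification explicit. They integrate the trinoid system in hypergeometric functions, decide when its monodromy is unitarizable, and find the unitarizing matrix. Their proof applies three gauge transformations to reach a Fuchsian system, solves a second order equation for each of its rows, and matches the rows by contiguous relations. The same reduction is used by Fujimori et al. [5] to study reducible trinoids. Daniel [3] obtains trinoids from minimal disks bounded by three lines. Raujouan, Schmitt and Ziefle [6] recover the classification from a loop Weierstrass representation and Fuchsian systems.

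This paper gives a shorter proof of the result of [1] (Theorems 4–6 and Proposition 2 of the arXiv version). A two-line computation shows that the trinoid system is equivalent to the single equation $u''=Vu$, where $-V\,dz^2$ is the Hopf differential. This is already Riemann's equation, so no Fuchsian system and no contiguous relations are needed. The period problem is then one linear equation in two unknowns, and the surface is given by the closed formula (5.2). The genericity assumption is the same as in [1]. The proof also covers two families of generic data for which denominators in the formulas of [1] vanish.

Some ingredients are borrowed. The vector $w$ of Section 3 is, up to a factor, a column of the first gauge matrix of [1]. What is added here is that this vector alone completes the reduction. Combinations of a hypergeometric function and its derivative occur in Riemann's spinors, which Daniel uses. The treatment of the scalar equation by Gauss's connection formula is standard for the Liouville equation [7, 9], and its unitarizability criterion is found in [4]. That step is proved in full below. Apart from Bryant's theorem, which supplies the geometric meaning, only the classical facts listed in the appendix are quoted.

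## 2. The Weierstrass data of trinoids

We identify $\mathbb H^3$ with the positive definite hermitian $2\times2$ matrices of determinant one. By Bryant's theorem [2], if $\Psi$ is a holomorphic map to $SL(2,\mathbb C)$ with $\det\Psi'=0$, then $F=\Psi\Psi^*$ is a conformal CMC-1 immersion away from the zeros of $\Psi'$, which are branch points. In the spinor representation of [1], a *trinoid* is such a map $F$, single-valued on $\mathbb C\setminus\{0,1\}$, for which
$$
\Psi'=\begin{pmatrix}PQ&P^2\\-Q^2&-PQ\end{pmatrix}\Psi,\qquad
P=\frac{p_0}{z}+\frac{p_1}{z-1}+p_\infty,\quad
Q=\frac{q_0}{z}+\frac{q_1}{z-1}+q_\infty. \tag{2.1}
$$
Continuation along a loop replaces $\Psi$ by $\Psi M$, so $F$ is single-valued exactly when all monodromy matrices $M$ are unitary. The monodromy of (2.1) is called *unitarizable* if some solution in $SL(2,\mathbb C)$ has this property.

For $x,y\in\mathbb C^2$ write $[x,y]=x_1y_2-x_2y_1$. Any three vectors satisfy
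$$
[x,y]\,\xi+[y,\xi]\,x+[\xi,x]\,y=0. \tag{2.2}
$$
Put
$$
v_j=\begin{pmatrix}p_j\\-q_j\end{pmatrix},\qquad
s=\begin{pmatrix}P\\-Q\end{pmatrix}=\frac{v_0}{z}+\frac{v_1}{z-1}+v_\infty .
$$
Then (2.1) says that each column $\psi$ of $\Psi$ satisfies
$$
\nabla\psi:=\psi'-[s,\psi]\,s=0. \tag{2.3}
$$

With the constants
$$
k_0=[v_\infty,v_1],\qquad k_1=[v_\infty,v_0],\qquad k_\infty=[v_0,v_1],
$$
the Hopf differential $(P'Q-PQ')\,dz^2$ equals $-V\,dz^2$, where
$$
V=[s',s]=\frac{k_1}{z^2}+\frac{k_0}{(z-1)^2}+\frac{k_\infty}{z^2(z-1)^2}. \tag{2.4}
$$
Define
$$
d_0=\tfrac14+k_1+k_\infty,\qquad d_1=\tfrac14+k_0+k_\infty,\qquad d_\infty=\tfrac14+k_0+k_1,
$$
and choose square roots $\theta_j=\sqrt{d_j}$. As in [1], we assume throughout that the data are *generic*:
$$
2\theta_0,\ 2\theta_1,\ 2\theta_\infty\notin\mathbb Z. \tag{2.5}
$$
The existence of a trinoid will be decided by the sign of
$$
C=\prod_{\eta,\zeta=\pm1}\cos\pi(\theta_0+\eta\theta_1+\zeta\theta_\infty).
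$$
This product is symmetric in the $\theta_j$. It is also even and 1-periodic in each of them.

## 3. Trinoids. Reduction to a scalar equation

Consider the linear vector function
$$
w=k_0v_0-k_\infty z\,v_\infty .
$$
We have $w(0)=k_0v_0$, and (2.2) gives $w(1)=k_1v_1$. Moreover, $w'$ is a multiple of $v_\infty$. Hence $[s,w]$ has no pole at $0$, $1$ or $\infty$, and is constant. Evaluating at $\infty$, we find
$$
[s,w]=\Delta:=k_0k_1+k_0k_\infty+k_1k_\infty. \tag{3.1}
$$
Directly from the definitions,
$$
[w,w']=k_0k_1k_\infty,\qquad [s,w']=k_\infty\Big(\frac{k_1}{z}+\frac{k_0}{z-1}\Big). \tag{3.2}
$$
Set
$$
\kappa=\Delta^2+k_0k_1k_\infty,\qquad Tu=u\,(w'-\Delta s)-u'\,w .
$$

**Proposition 1.** *If $u$ solves*
$$
u''=Vu, \tag{3.3}
$$
*then $Tu$ solves (2.3). Furthermore, $[Tu_1,Tu_2]=\kappa\,(u_1u_2'-u_1'u_2)$.*

*Proof.* Let $t=\nabla w=w'-\Delta s$. Differentiating (3.1) gives $[s,w']=-[s',w]$. Together with $w''=0$ and (2.2), this yields
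$$
\nabla t=-[s,w]\,s'+[s',w]\,s=[s',s]\,w=Vw,
$$
$$
\nabla(ut-u'w)=u't+uVw-u''w-u't=(Vu-u'')\,w .
$$
The determinant formula follows from $[w,t]=[w,w']+\Delta^2=\kappa$. ∎

The coefficients of $T$ are rational. So for $\kappa\neq0$, it takes a basis of solutions of (3.3) to a fundamental matrix of (2.1) with the same monodromy matrices. The remaining case produces no surfaces.

**Lemma 1.** *If $\kappa=0$, then $C=0$ and the monodromy of (2.1) is not unitarizable.*

*Proof.* We have $\Delta\neq0$. Otherwise two of the $k_j$ would vanish and some $d_j$ would equal $\frac14$, contrary to (2.5). Put
$$
m=\frac{k_1k_\infty}{\Delta},\qquad n=\frac{k_0k_\infty}{\Delta},\qquad l=\frac{k_0k_1}{\Delta},\qquad\text{so that}\quad m+n+l=1 .
$$
Since $\Delta^2=-k_0k_1k_\infty$, we get $m(m-1)=k_1+k_\infty$, that is, $m=\frac12\pm\theta_0$. Likewise $n=\frac12\pm\theta_1$ and $l=\frac12\pm\theta_\infty$, with independent signs. Thus $C=0$, and none of $2m$, $2n$, $2m+2n$ is an integer.

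Let
$$
e=\frac w\Delta,\qquad g=z^m(z-1)^n,\qquad f=\frac{g'}{g}=\frac mz+\frac n{z-1}.
$$
By (3.1) and (3.2), $[e',e]=[s,e]=1$ and $[s,e']=f$. Therefore $s=e'-fe$, $\nabla e=fe$ and $\nabla e'=-fs$. It follows that $e/g$ solves (2.3), and that $g\,(e'-he)$ solves it precisely when
$$
h'+2fh=f^2,\qquad\text{that is,}\qquad (g^2h)'=(g')^2. \tag{3.4}
$$

Suppose the monodromy is unitarizable. The invariant line spanned by $e/g$ then has an invariant complement, which is spanned by $g\,(e'-he)$ for some solution $h$ of (3.4). Along any loop, $e'-he$ is multiplied by a constant, and the coefficient of $e'$ shows that this constant is $1$. So $h$ is single-valued on $\mathbb C\setminus\{0,1\}$.

Termwise integration of (3.4) at $0$ shows that $h$ is a multiple of $g^{-2}$ plus a function with at most a simple pole. The multiple is zero because $g^{-2}$ is branched. In the same way, $h$ has at most a simple pole at $1$ and vanishes at $\infty$. Hence $h=A/z+B/(z-1)$, and (3.4) becomes
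$$
(2m-1)A=m^2,\qquad (2n-1)B=n^2,\qquad nA+mB=mn .
$$
This gives $\frac m{2m-1}+\frac n{2n-1}=1$, or $m+n=1$, a contradiction. ∎

## 4. Trinoids. Solution of the scalar equation

By (2.4), equation (3.3) has three singular points, all regular. Its exponents are $\frac12\pm\theta_0$ at $0$, $\frac12\pm\theta_1$ at $1$, and $-\frac12\pm\theta_\infty$ at $\infty$. The three points play the same role, because the substitutions
$$
u(z)\mapsto u(1-z),\qquad u(z)\mapsto z\,u(1/z) \tag{4.1}
$$
transform (3.3) into the same equation with the indices $0,1$, respectively $0,\infty$, interchanged. Put
$$
\varphi(\lambda,\mu,\nu;z)=z^{\frac12+\lambda}(1-z)^{\frac12+\mu}\,
{}_2F_1\big(\tfrac12+\lambda+\mu+\nu,\ \tfrac12+\lambda+\mu-\nu;\ 1+2\lambda;\ z\big).
$$
According to (A.1), the canonical bases of solutions at the three points are
$$
\begin{aligned}
u^{(0)}_\pm&=\varphi(\pm\theta_0,\theta_1,\theta_\infty;z),\\
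u^{(1)}_\pm&=\varphi(\pm\theta_1,\theta_0,\theta_\infty;1-z),\\
u^{(\infty)}_\pm&=z\,\varphi(\pm\theta_\infty,\theta_1,\theta_0;1/z).
\end{aligned} \tag{4.2}
$$

Take principal branches on $0<z<1$ and apply (A.2) to $u^{(0)}_\varepsilon$. The two resulting terms are multiples of the solutions with leading terms $(1-z)^{1/2\pm\theta_1}$, which are $u^{(1)}_\pm$. Thus $u^{(0)}_\varepsilon=\sum_\eta u^{(1)}_\eta E_{\eta\varepsilon}$, where $\varepsilon,\eta=\pm1$ and
$$
E_{\eta\varepsilon}=
\frac{\Gamma(1+2\varepsilon\theta_0)\,\Gamma(-2\eta\theta_1)}
{\Gamma(\frac12+\varepsilon\theta_0-\eta\theta_1+\theta_\infty)\,
\Gamma(\frac12+\varepsilon\theta_0-\eta\theta_1-\theta_\infty)}. \tag{4.3}
$$
The Wronskian of $u^{(j)}_+,u^{(j)}_-$ is constant, and the leading terms show that it equals $\pm2\theta_j$. Proposition 1 now gives the following.

**Theorem 1.** *Let $\kappa\ne0$. For $j=0,1,\infty$, the matrix*
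$$
\Psi^{(j)}=\big(Tu^{(j)}_+,\ Tu^{(j)}_-\big)
$$
*solves (2.1) and has determinant $\pm2\kappa\theta_j\neq0$. Its monodromy around $j$ is*
$$
\Lambda_j=-\operatorname{diag}(e^{2\pi i\theta_j},e^{-2\pi i\theta_j}).
$$
*The monodromy group of $\Psi^{(0)}$ is generated by $\Lambda_0$ and $E^{-1}\Lambda_1E$.*

## 5. Trinoids. Closing condition and moduli

For $\{j,j',j''\}=\{0,1,\infty\}$, put
$$
N^{(j)}_\pm=\frac{\Gamma(1\pm2\theta_j)^2}
{\prod_{\eta,\zeta=\pm1}\Gamma(\frac12\pm\theta_j+\eta\theta_{j'}+\zeta\theta_{j''})}.
$$
The reflection formulas (A.3) give
$$
N^{(j)}_+N^{(j)}_-=\Big(\frac{2\theta_j}{\pi\sin2\pi\theta_j}\Big)^2C. \tag{5.1}
$$

**Theorem 2.** *For generic data, the monodromy of (2.1) is unitarizable if and only if*

*(i) $\theta_0,\theta_1,\theta_\infty$ are real, and*

*(ii) $C<0$.*

*In that case the data determine exactly one single-valued map $F=\Psi\Psi^*$. For each $j=0,1,\infty$, it is given by*
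$$
F=\frac{\sqrt{-C}}{\pi\,|\kappa\sin2\pi\theta_j|}\;
\Psi^{(j)}\begin{pmatrix}|N^{(j)}_+|^{-1}&0\\0&|N^{(j)}_-|^{-1}\end{pmatrix}\Psi^{(j)*}. \tag{5.2}
$$
*The map $F$ is a CMC-1 immersion if $\Delta\ne0$. It has exactly one branch point if $\Delta=0$.*

*Proof.* If $\kappa=0$, both sides of the equivalence are false by Lemma 1. Let $\kappa\neq0$. Condition (i) is necessary, since the eigenvalues of each $\Lambda_j$ must have modulus one. Assume (i). Then $E$ and $N_\pm:=N^{(0)}_\pm$ are real.

Every solution in $SL(2,\mathbb C)$ has the form $\Psi^{(0)}R$ with $R$ constant. It gives $F=\Psi^{(0)}K\Psi^{(0)*}$ with $K=RR^*$, and up to a positive factor every positive definite $K$ occurs. By Theorem 1, the monodromy is unitary if and only if
$$
\Lambda_0K\Lambda_0^*=K,\qquad \Lambda_1(EKE^*)\Lambda_1^*=EKE^* .
$$
Since $e^{4\pi i\theta_j}\ne1$, these equations say that $K$ and $EKE^*$ are diagonal. For $K=\operatorname{diag}(K_+,K_-)$, formula (4.3) shows that the off-diagonal entries of $EKE^*$ equal
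$$
\sum_{\varepsilon}K_\varepsilon E_{+\varepsilon}E_{-\varepsilon}
=\Gamma(2\theta_1)\Gamma(-2\theta_1)\,(K_+N_++K_-N_-).
$$
So the whole period problem is
$$
K_+N_++K_-N_-=0,\qquad K_+,K_->0. \tag{5.3}
$$

The numbers $N_+$ and $N_-$ cannot both vanish. Otherwise two numbers
$$
\tfrac12+\theta_0+\eta\theta_1+\zeta\theta_\infty,\qquad
\tfrac12-\theta_0+\eta'\theta_1+\zeta'\theta_\infty
$$
would both be nonpositive integers. But either their difference is $2\theta_0$, or their sum is one of $1$, $1\pm2\theta_1$, $1\pm2\theta_\infty$. In view of (2.5), each case is impossible.

Hence (5.3) is solvable if and only if $N_+N_-<0$. By (5.1), this is condition (ii).

The solution is $K_\pm=r/|N_\pm|$ with $r>0$. The condition $\det F=1$ reads $(2\kappa\theta_0r)^2=|N_+N_-|$, which fixes $r$. With (5.1), this proves uniqueness and formula (5.2) for $j=0$. By the symmetries (4.1), the same computation applies to the bases at $1$ and $\infty$.

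Finally, the branch points of $F$ are the zeros of $s$. If $\Delta\ne0$, there are none, by (3.1). If $\Delta=0$, then $[w,w']=k_0k_1k_\infty=\kappa\neq0$ and $s=[s,w']\,w/\kappa$. By (3.2), this vanishes only at $z=k_1/(k_0+k_1)$. That point lies in $\mathbb C\setminus\{0,1\}$, because $k_0k_1\neq0$ and $d_\infty\neq\frac14$. ∎

*Remark.* The parameters of [1] are $\alpha=\frac12-\theta_0$, $\tau=\theta_1$ and $\rho=\theta_\infty$, together with $a=\alpha+\tau+\rho$, $b=\alpha+\tau-\rho$ and $c=2\alpha$. In these terms
$$
C=\sin\pi a\,\sin\pi b\,\sin\pi(a-c)\,\sin\pi(b-c),
$$
so (i) and (ii) are exactly the conditions of Theorem 6 there. The series in (5.2) converge near the end $j$. No connection matrix is therefore needed to evaluate the surface at any of its ends.

The conditions can also be written as linear inequalities. For real $\theta_j$, let $\delta_j\in(0,\frac12)$ be the distance from $\theta_j$ to the nearest integer.

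**Proposition 2.** *For generic data, the monodromy of (2.1) is unitarizable if and only if $d_0,d_1,d_\infty\ge0$ and*
$$
\delta_0+\delta_1+\delta_\infty>\tfrac12,\qquad
\delta_{j'}+\delta_{j''}-\delta_j<\tfrac12\quad(j=0,1,\infty). \tag{5.4}
$$

*Proof.* Condition (i) means $d_j\geq0$. In $C$ we may replace each $\theta_j$ by $\delta_j$. On the interval $(-\frac12,\frac32)$, the function $\cos\pi x$ has the sign of $\frac12-x$. So $C<0$ if and only if the four numbers
$$
\delta_0+\delta_1+\delta_\infty-\tfrac12,\qquad \tfrac12+\delta_j-\delta_{j'}-\delta_{j''}\quad(j=0,1,\infty)
$$
have a positive product. The sum of any two of them has the form $2\delta_j$ or $1-2\delta_j$, and is positive. Thus at most one of them is nonpositive, and the product is positive exactly when all four are. ∎

The $d_j$ determine the $k_j$, which are not all zero. If, say, $k_\infty\ne0$, then $v_0,v_1$ may be any basis with determinant $k_\infty$, and (2.2) forces $v_\infty=(k_0v_0-k_1v_1)/k_\infty$. So each generic triple $(d_0,d_1,d_\infty)$ comes from Weierstrass data that are unique up to $SL(2,\mathbb C)$. This group acts on $F$ by isometries of $\mathbb H^3$. Modulo these isometries, the generic immersed trinoids with labelled ends are therefore parametrized by the triples of positive numbers $d_j$ that satisfy (2.5), (5.4) and $\Delta\neq0$.

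## A. Classical formulas

The following facts can be found in [10, Chapters X, XII and XIV]. As usual, $1/\Gamma$ is read as an entire function, whose zeros are the nonpositive integers.

**Riemann's equation.** Suppose a second order linear equation on the sphere is singular only at $0,1,\infty$, and these points are regular singular with exponents $\rho_j,\rho_j'$. If $\rho_0-\rho_0'\notin\mathbb Z$, one solution is
$$
z^{\rho_0}(1-z)^{\rho_1}\,{}_2F_1(\rho_0+\rho_1+\rho_\infty,\ \rho_0+\rho_1+\rho'_\infty;\ 1+\rho_0-\rho_0';\ z). \tag{A.1}
$$
Interchanging $\rho_0$ and $\rho_0'$ gives a second, independent solution.

**Gauss's connection formula.** For $c\notin\mathbb Z$, $c-a-b\notin\mathbb Z$ and $0<z<1$,
$$
\begin{aligned}
{}_2F_1(a,b;c;z)={}&\frac{\Gamma(c)\Gamma(c-a-b)}{\Gamma(c-a)\Gamma(c-b)}\,{}_2F_1(a,b;a+b-c+1;1-z)\\
&+\frac{\Gamma(c)\Gamma(a+b-c)}{\Gamma(a)\Gamma(b)}\,(1-z)^{c-a-b}\,{}_2F_1(c-a,c-b;c-a-b+1;1-z).
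\end{aligned} \tag{A.2}
$$
Both terms on the right solve the same hypergeometric equation as the left side.

**Reflection formulas.**
$$
\Gamma(\tfrac12+x)\,\Gamma(\tfrac12-x)=\frac{\pi}{\cos\pi x},\qquad
\Gamma(1+x)\,\Gamma(1-x)=\frac{\pi x}{\sin\pi x}. \tag{A.3}
$$

## References

[1] A. I. Bobenko, T. V. Pavlyukevich, B. A. Springborn, *Hyperbolic constant mean curvature one surfaces: Spinor representation and trinoids in hypergeometric functions*, Math. Z. 245 (2003), 63–91; arXiv:math/0206021.

[2] R. L. Bryant, *Surfaces of mean curvature one in hyperbolic space*, Astérisque 154–155 (1987), 321–347.

[3] B. Daniel, *Minimal disks bounded by three straight lines in Euclidean space and trinoids in hyperbolic space*, arXiv:math/0307066.

[4] A. Eremenko, *Metrics of positive curvature with conic singularities on the sphere*, arXiv:math/0208025.

[5] S. Fujimori, Y. Kawakami, M. Kokubu, W. Rossman, M. Umehara, K. Yamada, *CMC-1 trinoids in hyperbolic 3-space and metrics of constant curvature one with conical singularities on the 2-sphere*, arXiv:1008.3734.

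[6] T. Raujouan, N. Schmitt, J. Ziefle, *Loop Weierstrass Representation*, arXiv:2411.04626.

[7] M. Redi, *Footballs, conical singularities and the Liouville equation*, arXiv:hep-th/0412189.

[8] M. Umehara, K. Yamada, *Metrics of constant curvature 1 with three conical singularities on the 2-sphere*, Illinois J. Math. 44 (2000), 72–94.

[9] A. B. Zamolodchikov, Al. B. Zamolodchikov, *Structure constants and conformal bootstrap in Liouville field theory*, arXiv:hep-th/9506136.

[10] E. T. Whittaker, G. N. Watson, *A Course of Modern Analysis*, 4th ed., Cambridge University Press, 1927.
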